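# A short proof of the feedback sum capacity of the symmetric Gaussian multiple-access channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sula, Gastpar and Kramer determined the sum capacity of the symmetric $J$-user Gaussian multiple-access channel with feedback. We give a short, self-contained proof, valid for every $J$ and every power. The converse turns each channel output into a standard normal variable through its conditional distribution function, and then bounds the correlation of this variable with the inputs from both sides. It uses only integration by parts, Jensen's inequality and textbook properties of entropy. For arbitrary powers it gives the outer bound $2\sinh(\sum_j R_j)\le\sum_j\sqrt{P_j(1-e^{-2R_j})}$. Achievability follows from a short induction on a fixed-gain form of Kramer's code.

## 1. Introduction

### The theorem

Logarithms are natural and rates are in nats. The channel is
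$$
Y_i=\sum_{j=1}^J X_{j,i}+Z_i,\qquad i=1,\dots,n,
$$
where the $Z_i$ are independent standard normal variables. User $j$ has a message $W_j$, uniform on a set of size $M_j=\lceil e^{nR_j}\rceil$. The messages are independent of each other and of the noise. The input $X_{j,i}$ is an arbitrary measurable function of $(W_j,Y^{i-1})$, subject to the block power constraint
$$
\frac1n\sum_{i=1}^n \mathbb E X_{j,i}^2\le P_j,
$$
where $P_j>0$. Channel gains can be absorbed into the $P_j$.

The receiver estimates $W=(W_1,\dots,W_J)$ from $Y^n$. The tuple $(R_1,\dots,R_J)$ is *achievable* if there are such codes with error probability tending to zero as $n\to\infty$. The sum capacity $C_{\rm sum}$ is the supremum of $\sum_jR_j$ over achievable tuples.

**Theorem 1** (Sula–Gastpar–Kramer [1]; achievability by Kramer [2]). *If $P_1=\dots=P_J=P$, then*
$$
C_{\rm sum}=\tfrac12\log(1+PJ\beta),
$$
*where $\beta$ is the unique solution in $[1,J]$ of*
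$$
(1+PJ\beta)^{J-1}=\bigl(1+P\beta(J-\beta)\bigr)^J. \tag{1}
$$

### Previous work

Ozarow [3] found the capacity region for $J=2$ by extending the Schalkwijk–Kailath code [4]. Kramer [2] achieved the rate in Theorem 1 for all $J$, and showed that it meets the cut-set bound when $P$ is large. Kramer and Gastpar [5] applied the dependence-balance method of Hekstra and Willems [6] to this channel. Ardestanizadeh, Wigger, Kim and Javidi [7] used that method to prove that Kramer's rate is optimal among linear-feedback codes.

The converse for all codes is due to Sula, Gastpar and Kramer [1], and theirs is the simplest earlier proof that we know. It has four stages:

1. Form a Lagrangian for the dependence-balance bound.
2. Prove by weak compactness and semicontinuity that an extremal distribution exists.
3. Show that an extremizer may be taken Gaussian, using a variant of the Geng–Nair doubling argument [8] and the central limit theorem.
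4. Solve the remaining nonconvex problem over covariance matrices, using matrix inequalities and duality.

Gohari and Kramer [9] have since proved Gaussian optimality for a more general family of dependence-balance bounds. Their argument also uses weak compactness, and it leaves a covariance optimization to be solved.

### What is new

We give a converse that needs none of these four stages. They are replaced by one elementary inequality for a scalar random variable (Lemma 3). Applied directly to a code, it yields the following bound, which we have not found in the literature.

**Theorem 2.** *For arbitrary powers $P_1,\dots,P_J$, every achievable rate tuple satisfies*
$$
2\sinh\Bigl(\sum_{j=1}^J R_j\Bigr)\le\sum_{j=1}^J\sqrt{P_j\,\bigl(1-e^{-2R_j}\bigr)}. \tag{2}
$$

Sections 2 and 3 prove Theorem 2. Section 4 deduces the converse part of Theorem 1, including the existence and uniqueness of $\beta$. Section 5 proves achievability, which [1] quotes from [2]. The code there is Kramer's, in the form given in [7] but with a constant feedback gain, and our analysis of it needs no Riccati equation. No result from the references is assumed.

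### The idea and its sources

Suppose the inputs at some time are centered and jointly Gaussian, with sum $S$, and the output $Y$ has variance $N$. Then $G=Y/\sqrt N$ is standard normal, and
$$
\mathbb E[SG]=\frac{N-1}{\sqrt N}=2\sinh I(S;Y).
$$
So a large sum rate forces the inputs to be correlated with $G$. On the other hand, one user's correlation with a standard normal variable is limited by that user's power and rate. For non-Gaussian inputs we make $Y$ standard normal by a *nonlinear* increasing map. The identity above then becomes an inequality in the direction we need.

Combining a monotone map to the Gaussian with a change of variables and integration by parts is Talagrand's technique [10]. Rioul [11] used such maps to prove the entropy power inequality, and Bai, Wu and Özgür [12] used transport inequalities for the relay channel. The sequential form of the map is Rosenblatt's transformation [13]. The bound $g'\le1$ below is a known fact from Gaussian isoperimetry (cf. [14]). Playing the individual informations $I(W_j;Y^n)$ against the total $I(W;Y^n)$ is the idea behind dependence balance [5, 6].

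## 2. An inequality for one channel use

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $h$ denote differential entropy.

**Lemma 3.** *Let $S$ be a bounded random variable, let $Z$ be standard normal and independent of $S$, and let $F$ be the distribution function of $Y=S+Z$. Then $G=\Phi^{-1}(F(Y))$ is standard normal, and*
$$
\mathbb E[SG]\ \ge\ 2\sinh I(S;Y).
$$

*Proof.* We have $F(y)=\mathbb E\,\Phi(y-S)$, with density $f(y)=\mathbb E\,\varphi(y-S)>0$. Hence $g=\Phi^{-1}\circ F$ is smooth, $G=g(Y)$ is standard normal, and
$$
f(y)=\varphi(g(y))\,g'(y). \tag{3}
$$
In particular $g'>0$. Put $L=-\log g'(Y)$. We prove three facts.

**(a) $\mathbb EL=I(S;Y)$.** By (3),
$$
h(Y)=-\mathbb E\log\varphi(G)+\mathbb EL=h(Z)+\mathbb EL,
$$
and $I(S;Y)=h(Y)-h(Z)$.

**(b) $L\ge0$.** For fixed $v$, the function $u\mapsto\varphi(u)+v\Phi(u)$ has derivative $(v-u)\varphi(u)$, so it is largest at $u=v$. Put $u=y-S$ and $v=g(y)$, and take expectations:
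$$
f(y)+vF(y)\le\varphi(v)+v\Phi(v).
$$
Since $F(y)=\Phi(v)$, this says $f(y)\le\varphi(g(y))$. By (3), $g'(y)\le1$.

**(c) $\mathbb E[SG]=\mathbb E[2\sinh L]$.** If $|S|\le B$, then $\Phi(y-B)\le F(y)\le\Phi(y+B)$, so $|g(y)-y|\le B$. Thus in the next two integrations by parts the integrals converge and the boundary terms vanish.

By (3), $(\varphi\circ g)'=-gf$, and therefore
$$
\mathbb E[YG]=\int y\,g(y)f(y)\,dy=\int\varphi(g(y))\,dy=\int\frac{f(y)}{g'(y)}\,dy=\mathbb E\,e^{L}.
$$
Since $\varphi'(z)=-z\varphi(z)$,
$$
\mathbb E[ZG]=\mathbb E\int z\varphi(z)\,g(S+z)\,dz=\mathbb E\int\varphi(z)\,g'(S+z)\,dz=\mathbb E\,e^{-L}.
$$
Subtracting gives (c).

Since $\sinh$ is convex on $[0,\infty)$, the lemma follows from (a), (b), (c) and Jensen's inequality. ∎

## 3. Proof of Theorem 2

Fix a code of length $n$ and put $S_i=\sum_jX_{j,i}$. Let $F_i(\,\cdot\mid Y^{i-1})$ be the conditional distribution function of $Y_i$ given $Y^{i-1}$. Define
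$$
G_i=\Phi^{-1}\bigl(F_i(Y_i\mid Y^{i-1})\bigr),\qquad 
\gamma_j=\frac1n\sum_{i=1}^n\mathbb E[X_{j,i}G_i].
$$

Given $Y^{i-1}=y^{i-1}$, the sum $S_i$ is a function of $W$, so it takes finitely many values. Also, $Z_i$ is independent of $(W,Y^{i-1})$. Hence Lemma 3 applies conditionally on each $y^{i-1}$. In particular, $G_i$ is standard normal and independent of $Y^{i-1}$. The $\gamma_j$ are finite by the Cauchy–Schwarz inequality.

**The total correlation is large.** Apply Lemma 3 conditionally, and average over $y^{i-1}$ and $i$. By the convexity of $\sinh$ on $[0,\infty)$,
$$
\sum_{j=1}^J\gamma_j=\frac1n\sum_{i=1}^n\mathbb E[S_iG_i]
\ \ge\ 2\sinh\Bigl(\frac1n\sum_{i=1}^n I(S_i;Y_i\mid Y^{i-1})\Bigr)
=2\sinh\frac{I(W;Y^n)}{n}. \tag{4}
$$
The last step is the chain rule, because
$$
I(S_i;Y_i\mid Y^{i-1})=h(Y_i\mid Y^{i-1})-h(Z_i)=I(W;Y_i\mid Y^{i-1}).
$$

**Each user's correlation is small.** The variable $G_i$ is a function of $Y^i$ and is independent of $Y^{i-1}$, while $X_{j,i}$ is a function of $(W_j,Y^{i-1})$. So for every real $\alpha$,
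$$
\begin{aligned}
I(W_j;Y_i\mid Y^{i-1})&\ge I(W_j;G_i\mid Y^{i-1})\\
&=h(G_i)-h(G_i-\alpha X_{j,i}\mid W_j,Y^{i-1})\\
&\ge-\tfrac12\log\mathbb E(G_i-\alpha X_{j,i})^2 .
\end{aligned}
$$
In the last step we dropped the conditioning and used $h(V)\le\frac12\log(2\pi e\,\mathbb EV^2)$.

Now average over $i$. The concavity of the logarithm and the power constraint give
$$
\frac{\log M_j}{n}\ \ge\ \frac{I(W_j;Y^n)}{n}\ \ge\ -\tfrac12\log\bigl(1-2\alpha\gamma_j+\alpha^2P_j\bigr).
$$
Taking $\alpha=\gamma_j/P_j$, we obtain
$$
\gamma_j^2\le P_j\bigl(1-M_j^{-2/n}\bigr). \tag{5}
$$

**Conclusion.** By (4) and (5), every code satisfies
$$
2\sinh\frac{I(W;Y^n)}{n}\le\sum_{j=1}^J\sqrt{P_j\bigl(1-M_j^{-2/n}\bigr)} .
$$
If the error probability tends to zero, then $I(W;Y^n)/n\to\sum_jR_j$ by Fano's inequality. Also $M_j^{-2/n}\to e^{-2R_j}$. This proves (2). ∎

## 4. The converse part of Theorem 1

From now on $P_j=P$ for all $j$. For $R>0$, write $N=e^{2R}$ and define
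$$
p(R)=\frac{4\sinh^2R}{J^2\,(1-e^{-2R/J})}
=\frac{(N-1)^2}{J^2\,(N-N^{(J-1)/J})}
=\frac{N-1}{J^2}\sum_{k=0}^{J-1}N^{-k/J}. \tag{6}
$$
Each term $(N-1)N^{-k/J}=N^{1-k/J}-N^{-k/J}$ increases continuously and strictly from $0$ to $\infty$ as $R$ does. Hence so does $p$, and there is a unique $C>0$ with $p(C)=P$.

**The bound $C_{\rm sum}\le C$.** Let $(R_1,\dots,R_J)$ be achievable, with sum $R>0$. The function $r\mapsto\sqrt{1-e^{-2r}}$ is concave, so (2) gives
$$
2\sinh R\le J\sqrt{P\,(1-e^{-2R/J})}.
$$
This says that $p(R)\le P$, that is, $R\le C$.

**Identification of $C$.** Substitute $N=1+PJ\beta$, with $\beta>0$. By the middle expression in (6), $p(R)=P$ holds if and only if
$$
N^{(J-1)/J}=N-P\beta^2=1+P\beta(J-\beta).
$$
For $\beta\in[1,J]$ this is equivalent to (1). By the last expression in (6), the value of $\beta$ that corresponds to $R=C$ satisfies
$$
\beta=J\Big/\sum_{k=0}^{J-1}N^{-k/J}\in[1,J].
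$$
So (1) has exactly one solution $\beta$ in $[1,J]$, and $C=\frac12\log(1+PJ\beta)$.

## 5. Achievability

Fix $0<r<C/J$. We show that $(r,\dots,r)$ is achievable. Put
$$
N=e^{2C},\qquad a=e^{C/J},\qquad c=\frac{N-1}{JN},\qquad \omega=e^{2\pi\sqrt{-1}/J},
$$
so that $a^{2J}=N$.

Group the channel uses into $T=\lfloor n/2\rfloor$ pairs, leaving one use idle if $n$ is odd. A complex input $X$ is sent as the pair $\sqrt2\,(\operatorname{Re}X,\operatorname{Im}X)$, and the outputs are divided by $\sqrt2$. This gives a complex channel
$$
Y(t)=\sum_{j=1}^JX_j(t)+Z(t),\qquad t=0,\dots,T-1,
$$
with independent centered noises and $\mathbb E|Z(t)|^2=1$. The power constraints hold if $\mathbb E|X_j(t)|^2\le P$ for all $j$ and $t$.

**Encoding.** Let $M=\lceil e^{nr}\rceil$ and $m=\lceil\sqrt M\rceil$. Take $M$ points of an $m\times m$ square grid in $\mathbb C$ with spacing $\sqrt c/m$, and translate them so that their mean is zero. They lie in a square of side $\sqrt c$, so their mean squared modulus $\sigma^2$ is at most $c$. User $j$ maps its message bijectively to one of these points, $\theta_j$, and sets
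$$
X_j(0)=\theta_j,\qquad X_j(t+1)=a\omega^j\bigl(X_j(t)-cY(t)\bigr). \tag{7}
$$
The final value $X_j(T)$ is not sent.

**Power.** For $0\le k\le J-1$ let $U_k(t)=\sum_j\omega^{jk}X_j(t)$. Then $Y(t)=U_0(t)+Z(t)$. Since $\sum_j\omega^{j(k+1)}$ equals $0$ for $k<J-1$ and $J$ for $k=J-1$, the recursion (7) becomes a shift register:
$$
\begin{aligned}
U_k(t+1)&=a\,U_{k+1}(t)\qquad(k<J-1),\\
U_{J-1}(t+1)&=\frac aN\bigl(U_0(t)-(N-1)Z(t)\bigr).
\end{aligned} \tag{8}
$$
We claim that for $0\le t\le T$ the variables $U_0(t),\dots,U_{J-1}(t)$ are pairwise orthogonal, and
$$
\mathbb E|U_k(t)|^2\le(N-1)\,a^{-2k}. \tag{9}
$$

The $\theta_j$ are independent and centered, with equal variances. So the $U_k(0)$ are orthogonal, and $\mathbb E|U_k(0)|^2=J\sigma^2\le (N-1)/N$. This proves the claim for $t=0$.

Suppose it holds at time $t$. The noise $Z(t)$ is centered and independent of the $U_k(t)$, so (8) preserves orthogonality. The first line of (8) gives (9) at time $t+1$ for $k<J-1$. The second gives
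$$
\mathbb E|U_{J-1}(t+1)|^2\le\frac{a^2}{N^2}\bigl((N-1)+(N-1)^2\bigr)=(N-1)\,a^{-2(J-1)}.
$$
The claim follows by induction.

Fourier inversion gives $X_j(t)=J^{-1}\sum_k\omega^{-jk}U_k(t)$. By orthogonality, (9) and (6),
$$
\mathbb E|X_j(t)|^2\le\frac{N-1}{J^2}\sum_{k=0}^{J-1}a^{-2k}=p(C)=P. \tag{10}
$$

**Decoding.** The receiver computes
$$
\hat\theta_j=c\sum_{t=0}^{T-1}(a\omega^j)^{-t}\,Y(t)
$$
and chooses the nearest message point. Telescoping (7) gives $\theta_j-\hat\theta_j=(a\omega^j)^{-T}X_j(T)$. Hence $\mathbb E|\theta_j-\hat\theta_j|^2\le Pa^{-2T}$ by (10).

An error requires $|\theta_j-\hat\theta_j|\ge\sqrt c/(2m)$ for some $j$. By Chebyshev's inequality and the union bound, the error probability is at most
$$
\frac{4JP}{c}\,m^2a^{-2T}=O\bigl(e^{-n(C/J-r)}\bigr),
$$
which tends to zero. Letting $r\uparrow C/J$ gives $C_{\rm sum}\ge C$. Together with Section 4, this proves Theorem 1. ∎
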